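# Radii and Equation of State of Binary Neutron Stars from the Energy Spectrum of a Single Inspiral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the gravitational wave energy spectrum $dE/df$ of one circular inspiral determines both masses, both radii, and the entire equation of state $P(\rho)$ up to the central density. The stars are modeled as Newtonian barotropes with a polytropic surface layer of unknown index. Their tides are treated in linear response, with every multipole and every mode retained.

It suffices to know the spectrum in an arbitrarily narrow band, or to know the coefficients of its low-frequency series, which we show to be divergent. For identical polytropes, two tidal coefficients already fix $GM/Rc^2$ and the polytropic index, and nonlinear tides affect neither coefficient. The results are uniqueness theorems for exact data.

## I. INTRODUCTION

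Gravitational waves from neutron-star binaries carry information about matter above nuclear density. At wide separation the stars act as point masses and $dE/df\propto f^{-1/3}$. Their size and structure appear as departures from this law. Zhuge, Centrella, and McMillan [1] computed these departures in Newtonian simulations of three binaries of identical polytropes, $P=K\rho^{1+1/n}$. The spectral features moved when either the radius $R$ or the index $n$ was changed, and they concluded that the spectrum should in principle reveal both $GM/Rc^2$ and the equation of state. Three models cannot establish that the two effects are separable, or how much of a general equation of state the spectrum contains.

Later work has identified particular quantities that one event can supply. Post-merger peaks [2] and the break in the inspiral spectrum [3] correlate with the radius. Flanagan and Hinderer [4] showed that the inspiral measures a quadrupolar tidal deformability. The theory of dynamical tides [5] adds a few mode frequencies [6], and is being extended to relativistic [7] and nonlinear [8] response; see Ref. [9] for a current review.

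Reconstructions of the whole function $P(\rho)$ instead use a family of stars, following Lindblom [10]. He demonstrated numerically that an ensemble of binaries suffices, and observed that the leading tidal term of a single binary fixes only one parameter [11]. We know of no earlier uniqueness theorem for the spectrum of one inspiral.

We show that, in Newtonian linear tidal theory, one spectrum determines both stars completely. The reason is that the fundamental modes (f-modes) of high multipole order $l$ resonate at orbital frequencies proportional to $l^{-1/2}$. Infinitely many therefore lie in the inspiral. They can be identified among all the other resonances, and their frequencies determine the interior. The last step adapts the use of complex angular momentum in inverse scattering [12].

Section II describes the stellar models and Sec. III derives the spectrum. The f-modes are studied in Sec. IV and used to recover the interior in Sec. V. The main theorem is proved in Sec. VI. Section VII returns to the polytropes of Ref. [1], and Sec. VIII discusses the scope of the results.

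## II. STELLAR MODELS

We set $G=1$. A *star* is a nonrotating hydrostatic ball of finite mass $M$ and radius $R$. One function $P(\rho)$ governs both its equilibrium and its perturbations. We assume that:

- $P$ is continuous and piecewise $C^2$ for $\rho>0$, with positive one-sided derivatives $dP/d\rho$.
- $P=K\rho^{1+1/n}$ below some density. That density, $K$, and $n>0$ are all unknown.

This class contains the piecewise polytropes, but the core need not belong to any parametrized family. A *binary* consists of a star and a second body, which is a star or a point mass. The two equations of state may differ, except that bodies of exactly equal mass are taken to be identical.

Let $h=\int dP/\rho$ be the enthalpy and $g=-h'$ the gravity. Put
$$\gamma=g/r,\qquad \kappa=d\rho/dh=-\rho'/g>0 .$$
Near the surface,
$$\rho\sim\rho_*(1-r/R)^n,\qquad \rho_*=\left[\frac{M}{(n+1)KR}\right]^n. \tag{1}$$
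In the rest of this section and in Secs. IV and V we use units $M=R=1$. The mean density decreases outward, so $\gamma>1$ for $r<1$. The letters $C,c$ denote positive constants independent of $l$.

Tides drive displacements $\boldsymbol\xi=\nabla[w(r)Y_{lm}]$ with $l\ge2$. These form a Hilbert space with squared norm $\int\rho|\boldsymbol\xi|^2$. With $\delta\rho=-\nabla\cdot(\rho\boldsymbol\xi)$, the normal modes are the eigenvectors of the operator $\mathcal O$ whose quadratic form is
$$\int\frac{|\delta\rho|^2}{\kappa}\,d^3x-\iint\frac{\delta\rho^*(\mathbf x)\,\delta\rho(\mathbf x')}{|\mathbf x-\mathbf x'|}\,d^3x\,d^3x' . \tag{2}$$

**Lemma 1.** *The spectrum of $\mathcal O$ is discrete. Its eigenvalues $\omega_{0l}^2\le\omega_{1l}^2\le\cdots$ satisfy*
$$\omega_{0l}^2\ge l\,\frac{2l-2}{2l+1},\qquad \omega_{jl}^2\ge c\,(j+1). \tag{3}$$

*Proof.* This is a quantitative form of the classical stability of barotropes [13]. The radial kernel of the second term in (2) is $4\pi r_<^l/[(2l+1)r_>^{l+1}]$. It is at most $3/(2l+1)$ times the kernel for $l=1$. Integration by parts shows that the $l=1$ kernel maps $\kappa g=-\rho'$ to $g$. By the Schur test, the second term is at most $3/(2l+1)$ times the first.

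The first term alone has the same eigenvalues as the form $\int\rho|\nabla(wY_{lm})|^2$ relative to $\int\kappa|wY_{lm}|^2$. For $w=r^lu$ this form equals
$$\int\rho r^{2l+2}|u'|^2dr+l\int\kappa\gamma|w|^2r^2dr,$$
so its eigenvalues are at least $l$. They also increase with $l$.

For $l=2$ the Green function of this Sturm–Liouville problem, on the diagonal, is $O(1/r)$ at the center and $O(1+\int^r ds/\rho)$ at the surface. It is integrable against $\kappa r^2dr$, so the reciprocal eigenvalues are summable. The min–max principle gives (3). ∎

Let $Q_{jl}$ be the overlap of the normalized mode $j$ with $\boldsymbol\xi^{(l)}=\nabla(r^lY_{lm})$, with phases chosen to make it real. Parseval's identity gives the sum rule [14]
$$I_l\equiv\sum_jQ_{jl}^2=l(2l+1)\int\rho r^{2l}dr\sim2^{-n}\Gamma(n+1)\rho_*\,l^{1-n}R^{2l+1}. \tag{4}$$

## III. CALCULATION OF THE ENERGY SPECTRUM

We use the linear theory of dynamical tides [5]. Let the companion have mass $M'$, and put $M_t=M+M'$. On a circular orbit of separation $a$ and angular velocity $\Omega=\pi f$, its tidal potential is $-M'\sum W_{lm}r^la^{-l-1}Y_{lm}e^{-im\Omega t}$. The coefficients $W_{lm}=4\pi Y_{lm}(\pi/2,0)/(2l+1)$ vanish unless $l-m$ is even, and
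$$\sum_mW_{lm}^2=\frac{4\pi}{2l+1},\qquad W_{ll}^2\sim2\sqrt\pi\,l^{-3/2}. \tag{5}$$

A mode with amplitude $q$ in the rotating frame adds
$$-\tfrac12(\omega_{jl}^2-m^2\Omega^2)|q|^2+M'W_{lm}Q_{jl}a^{-l-1}\,{\rm Re}\,q$$
to the orbital Lagrangian. Circular orbits are stationary points in $a$ and the amplitudes at fixed $\Omega$. To first order in the tidal response, the stationary value is
$$\mathcal L=\tfrac32\mathcal M^{5/3}\Omega^{2/3}+H,\qquad H=\sum_{\rm stars}\frac{M'^2}{2}\sum_{l,m,j}\frac{W_{lm}^2Q_{jl}^2}{a^{2l+2}(\omega_{jl}^2-m^2\Omega^2)}. \tag{6}$$
Here $\mathcal M$ is the chirp mass, and from now on $a=(M_t/\Omega^2)^{1/3}$.

The angular momentum is $\mathcal L'(\Omega)$ and the energy is $\Omega\mathcal L'-\mathcal L$. As in Ref. [3], we take the binary to move slowly along this sequence while radiating the energy it loses. Then
$$\frac{dE}{df}=-\pi\Omega\,\mathcal L''(\Omega). \tag{7}$$
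Equations (6) and (7), below the contact frequency, define the spectrum studied here.

By (3)–(5), $H$ is analytic for ${\rm Im}\,\Omega>0$ and $|\Omega|$ below contact. We show in Sec. VI that the series for (7) converges at almost every real frequency. Expanding the denominators in (6) gives a formal series in $f^{2/3}$, each coefficient of which involves finitely many $l$. We call it the *low-frequency series*.

## IV. FUNDAMENTAL MODES OF HIGH MULTIPOLE ORDER

Write a mode as $\boldsymbol\xi=\omega^{-2}\nabla(wY_{lm})$, with perturbed gravitational potential $\phi Y_{lm}$. Then
$$\begin{aligned}(\rho r^2w')'-l(l+1)\rho w&=-\omega^2\kappa r^2(w-\phi),\\ (r^2\phi')'-l(l+1)\phi&=4\pi\kappa r^2(w-\phi).\end{aligned} \tag{8}$$
The solution is $O(r^l)$ at the center. At $r=1$ it satisfies $\rho w'\to0$ and $r\phi'+(l+1)\phi=0$. This problem also makes sense for complex $l$. We put $\sigma=\omega^2/l$ and $N=2l+1$.

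**Lemma 2.** *There are positive constants $d,L_0,C_0$ such that, for $l$ in*
$$\mathcal D=\{l:\ {\rm Re}\,l>L_0,\ \ {\rm Re}\,l>C_0\ln|l|\},$$
*the problem has a nonzero solution for exactly one $\sigma=\sigma(l)$ in $|\sigma-1|\le d$. The function $\sigma(l)$ is analytic and tends to $1$ as $|l|\to\infty$. The solution is unique up to a factor. It can be normalized so that, uniformly on $0<r\le r_1$ for each $r_1<1$,*
$$\frac{w}{r^l},\ \frac{rw'}{lr^l}=\mathcal E(r,\sigma)+O(|l|^{-1}),\qquad \frac{\phi}{r^l},\ \frac{r\phi'}{lr^l}=O(|l|^{-1}), \tag{9}$$
*where $\mathcal E(r,\sigma)=\exp\int_0^r(\kappa s/2\rho)(\gamma-\sigma)\,ds$.*

*Proof.* By conjugation we may assume ${\rm Im}\,l\ge0$. Take $|\sigma-1|\le2$ and define
$$w=r^lu,\qquad\phi=r^l\psi,\qquad y=ru'/N,\qquad v=r\psi'/N .$$
For $\mathbf X=(A,B)=(u+y,\psi+v)$ and $\mathbf Y=(y,v)$, Eq. (8) becomes
$$\mathbf X'=\mathbf F,\qquad \mathbf Y'=\mathbf F-\frac Nr\mathbf Y,$$
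$$\mathbf F=\left(\frac{\kappa r}{\rho}\Big[\gamma y+\frac lN\big((\gamma-\sigma)u+\sigma\psi\big)\Big],\ \frac{4\pi\kappa r}{N}(u-\psi)\right). \tag{10}$$
The surface conditions are $\rho y\to0$ and $B\to0$.

*Step 1: the interior.* The regular solutions satisfy
$$\mathbf X=\mathbf X(0)+\int_0^r\mathbf F\,ds,\qquad \mathbf Y=\int_0^r(s/r)^N\mathbf F\,ds .$$
They are analytic in $(l,\sigma)$. On $[0,r_1]$ the coefficients in $\mathbf F$ are uniformly bounded and piecewise $C^1$. For $|\mathbf X(0)|\le1$, Gronwall's inequality bounds $\mathbf X$, $\mathbf Y$ and $\mathbf X'$ uniformly. Integrating the $\mathbf X$ terms of the second integral by parts, and using Gronwall again, gives $\mathbf Y=O(|N|^{-1})$. Thus $\mathbf X$ differs by $O(|N|^{-1})$ from the solution of
$$A'=\frac{\kappa r}{2\rho}\,[(\gamma-\sigma)A+\sigma B],\qquad B'=0. \tag{11}$$
In particular, the regular solutions are those with $\mathbf Y=Z\mathbf X$, for a $2\times2$ matrix $Z(r)=O(|N|^{-1})$.

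*Step 2: the polytropic layer.* With $z=-\ln r$, the enthalpy near the surface obeys
$$h_{zz}-h_z=-4\pi\rho_*e^{-2z}h^n,\qquad h(0)=0,\quad h_z(0)=1. \tag{12}$$
The corresponding integral equation for $h/z$ is a contraction in a small sector $|\arg z|<\pi/4$. Hence $h$ is unique and analytic there, and
$$\kappa/\rho=n/z+O(1),\qquad \kappa=O(z^{n-1}),\qquad\gamma=1+O(z).$$
It follows that $-r\mathbf F=\mathsf C_1\mathbf X+\mathsf C_2\mathbf Y$ with analytic matrices $\mathsf C_i=O(1/z)$, and
$$Z_z=NZ+(1-Z)(\mathsf C_1+\mathsf C_2Z). \tag{13}$$

Fix a small $\delta$, and take the triangle with vertices $0$, $\delta$ and $z_*=(2-i)\delta$. Along the segment from any of its points $z$ to $z_*$, the modulus $|z'|$ increases and ${\rm Re}\,[N(z'-z)]\ge|N||z'-z|/\sqrt5$. For a large fixed $T$, the equation
$$Z_*(z)=-\int_z^{z_*}e^{N(z-z')}(1-Z_*)(\mathsf C_1+\mathsf C_2Z_*)\,dz'$$
is therefore a contraction on $\|Z_*\|\le1$, in the part of the triangle with $|Nz|\ge T$. Its solution satisfies (13) and $\|Z_*\|\le C/|Nz|$.

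On the real axis, as long as $\|Z\|\le1$, Step 1 and Gronwall's inequality give
$$\|Z-Z_*\|\le C|N|^{-1}(\delta/z)^Ce^{-(\delta-z){\rm Re}\,N}.$$
For $z\ge\delta/2$ this is $O(|N|^{-1})$. The same holds for $T/|N|\le z\le\delta/2$ if $l\in\mathcal D$ and $C_0\ge C/\delta$. Thus $Z$ exists down to $z=T/|N|$, and
$$Z-Z_*=O(|N|^{-1}),\qquad \|Z\|\le C/|Nz| . \tag{14}$$

*Step 3: the surface.* Put $t=|N|z$, $\nu=N/|N|$ and $p=\rho y/\rho_N$, where $\rho_N$ is the density at $t=1$. Then
$$u_t=-\nu\frac{\rho_N}{\rho}p,\qquad p_t=\nu p-\frac{l\kappa r^2}{N|N|\rho_N}[(\gamma-\sigma)u+\sigma\psi],$$
$$B_t=O(|N|^{-n-1}t^{n-1})\,(u-\psi),\qquad v_t=\nu v+B_t. \tag{15}$$
Uniformly on $0<t\le T$ we have $\rho/\rho_N\sim t^n$ and $\kappa/(|N|\rho_N)\sim nt^{n-1}$. Eliminating $u$ leaves Volterra equations for $p,B,v$, controlled by the integrable function $1+t^{n-1}(1+\int_t^Ts^{-n}ds)$. These variables have limits at $t=0$, and dominated convergence applies as $|N|\to\infty$. Let $\mathsf J(l,\sigma)$ be the matrix taking $\mathbf X|_{t=T}$ to $(p,B)|_{t=0}$ for regular solutions.

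Take any sequence $l\to\infty$ in $\mathcal D$. The matrices $Z_*$ are bounded, solve (13), and are analytic in $\sigma$. Along a subsequence, therefore, $\nu$ converges and $Z_*$ converges locally uniformly in $(t,\sigma)$ to a bounded matrix $Z_\infty$. The limit is defined on $|t|\ge T$, $-\arctan\frac12\le\arg t\le0$. In the variable $\zeta=\nu t$, the limiting system is $B_\zeta=0$, $v_\zeta=v$, $y=-u_\zeta$ and
$$\zeta u_{\zeta\zeta}+(n-\zeta)u_\zeta-\alpha u=\tfrac12n\sigma\psi,\qquad\alpha=\tfrac12n(1-\sigma).$$
The left side is Kummer's operator, familiar from Lamb's polytropic atmosphere [15].

Solutions with $\mathbf Y=Z_\infty\mathbf X$ grow at most polynomially, while ${\rm Re}\,\zeta\ge|\zeta|/\sqrt5$ on the lower edge of the sector. Hence $v=0$. The solution with $\mathbf X|_{t=T}=(1,0)$ has $u=\beta(\sigma)\,\mathrm U(\alpha,n,\zeta)$, where $\mathrm U$ is Tricomi's function. The normalization $\beta\,(\mathrm U-\mathrm U_\zeta)|_{\zeta=\nu T}=1$ makes $\beta$ analytic and nonzero. Since $\zeta^n\mathrm U_\zeta\to-\Gamma(n)/\Gamma(\alpha)$ as $\zeta\to0$, we obtain from (14)
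$$\det\mathsf J\to\beta(\sigma)\,\nu^{-n}\,\Gamma(n)/\Gamma(\alpha).$$

The zeros of this limit are simple and lie at $\sigma=1+2j/n$, $j=0,1,\dots$. Take $d=\min(1,1/n)$. The sequence was arbitrary, so Hurwitz's theorem gives exactly one zero in $|\sigma-1|\le d$ for all large $l\in\mathcal D$. It is simple and tends to $1$.

The determinant of the map $\mathbf X|_{r=0}\mapsto(\rho y,B)|_{r=1}$ is analytic in $(l,\sigma)$ and differs from $\det\mathsf J$ by a nonvanishing factor. So $\sigma(l)$ is analytic by the implicit function theorem.

*Step 4: the eigenfunction.* Since $B$ vanishes at the surface, (15) gives $b\equiv B/A=O(|N|^{-n-1})$ at $t=T$. On $T/|N|\le z\le\delta$, while $|b|$ and $|\sigma-1|$ are below $\epsilon$, Eqs. (10) and (14) give
$$|b_z|\le\frac{Cz^{n-1}}{|N|}+C\left(1+\frac\epsilon z+\frac1{|N|z^2}\right)|b| .$$
Choose $\epsilon$ with $C\epsilon<n$. Gronwall's inequality yields $b=O(|N|^{-1})$ throughout the interval. With $A=1$ at the center, (11) now gives (9). ∎

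When $p$ vanishes at $t=0$, iterating the first two equations of (15) shows that $u$ and $u_t$ are bounded. For integer $l$ these solutions thus have finite energy and are the modes of Sec. II.

**Lemma 3.** *For large integers $l$,*
$$\omega_{0l}^2=l\sigma(l)=l+\tfrac32n+o(1),\qquad\omega_{1l}^2>(1+d)\,l,\qquad Q_{0l}^2\sim I_l . \tag{16}$$

*Proof.* By (3), every eigenvalue exceeds $(1-d)l$. Lemma 2 therefore identifies $\omega_{0l}^2$ and gives the gap.

For the rest we use Chandrasekhar's trial field $\boldsymbol\xi^{(l)}$ [13]. It has $\delta\rho=l\kappa\gamma r^lY_{lm}$, so
$$(\mathcal O-l)\boldsymbol\xi^{(l)}=\nabla\big\{[l(\gamma-1)+\psi_l]\,r^lY_{lm}\big\},$$
$$\psi_l=-\frac{4\pi l}{N}\left[\int_0^r\kappa\gamma s\,(s/r)^Nds+\int_r^1\kappa\gamma s\,ds\right].$$
Here $\psi_l=O(1)$ and $r\psi_l'=O(l)$. Also $r\gamma'=4\pi\rho-3\gamma$ is bounded, and $\gamma-1\sim3(1-r)$ at the surface. The squared norm of $(\mathcal O-l)\boldsymbol\xi^{(l)}$ is thus at most $Cl^2\int\rho\,[1+l(1-r)]^2r^{2l}dr\le CI_l$. Equivalently,
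$$\sum_jQ_{jl}^2(\omega_{jl}^2-l)^2\le CI_l .$$

By the gap, the modes $j\ge1$ contribute $O(l^{-2})I_l$ to $I_l$ and $O(l^{-1})I_l$ to $\sum_jQ_{jl}^2(\omega_{jl}^2-l)$. So $Q_{0l}^2\sim I_l$. Moreover, up to $O(l^{-1})$, $\omega_{0l}^2-l$ equals the average of $l(\gamma-1)+\psi_l$ with weight $\kappa\gamma r^{2l+2}$. This weight concentrates at the surface, where it behaves as $(1-r)^{n-1}r^{2l+2}$. The average of $l(1-r)$ tends to $n/2$. That of $\psi_l$ tends to zero because $\kappa$ is integrable. ∎

## V. RECOVERING THE INTERIOR FROM THE FUNDAMENTAL MODES

Although the f-modes concentrate at the surface, their exact frequencies determine the whole star. Tildes will mark a second star, and we write $\Delta\rho=\rho-\tilde\rho$, and similarly for other quantities.

**Theorem 1.** *Let two stars have the same $M,R,n,K$. If $\omega_{0l}=\tilde\omega_{0l}$ for a set of integers $l$ with $\sum1/l=\infty$, then $\rho\equiv\tilde\rho$.*

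*Proof.* Choose one region $\mathcal D$ for both stars. The map $s\mapsto s+2C_0\ln s$ sends a right half-plane into $\mathcal D$, and each large integer $l$ has a real preimage $s_l<l$. By Blaschke's theorem [16], a bounded analytic function in a right half-plane vanishes if it has real zeros $s_l\to\infty$ with $\sum1/s_l=\infty$. Since $\mathcal D$ is connected, $\sigma(l)=\tilde\sigma(l)$ throughout $\mathcal D$.

By uniqueness in (12), the stars coincide for $r\ge r_1$, with some $r_1<1$. Multiply the first equation of (8) for each star by the other star's $w$, integrate, and subtract. The second equation gives $\int\kappa(w-\phi)\tilde\phi\,r^2dr=\int\tilde\kappa(\tilde w-\tilde\phi)\phi\,r^2dr$. Together these yield
$$\int_0^{r_1}\Delta\rho\,[r^2w'\tilde w'+l(l+1)w\tilde w]\,dr=l\sigma\int_0^{r_1}\Delta\kappa\,(w-\phi)(\tilde w-\tilde\phi)\,r^2dr .$$
Put $k(r)=\int_r^1\Delta\kappa\,ds$. Integrate the right side by parts, insert (9), and divide by $2l^2$. With
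$$F_s(r)=(\Delta\rho-srk)\,\mathcal E(r,s)\tilde{\mathcal E}(r,s)$$
we find, for $l\in\mathcal D$,
$$\left|\int_0^{r_1}F_{\sigma(l)}\,r^{2l}dr\right|\le\frac C{|l|}\int_0^{r_1}(|\Delta\rho|+|k|)\,r^{2{\rm Re}\,l}dr. \tag{17}$$

Hydrostatic equilibrium gives
$$\Delta\rho=gk+\int_r^1(g'k+\tilde\kappa\,\Delta g)\,ds,\qquad\Delta g=-\frac{4\pi}{r^2}\int_r^1\Delta\rho\,s^2ds .$$
Away from the center, Gronwall's inequality therefore implies
$$|\Delta\rho-gk|\le C\int_r^1|k|\,ds. \tag{18}$$
It is thus enough to prove $k=0$.

Suppose otherwise, and let $r_0\in(0,r_1]$ be the largest point of the support of $k$. By (18), $\Delta\rho=0$ for $r\ge r_0$. For $l=L+i\tau$ define
$$\|F\|_L^2=\int_{r_0/2}^{r_0}|F|^2(r/r_0)^{4L}\,r\,dr,\qquad\hat F(l)=\int_{r_0/2}^{r_0}F\,(r/r_0)^{2l}dr .$$
Plancherel's theorem gives $\int|\hat F|^2d\tau=\pi\|F\|_L^2$. By (18) and Young's inequality, $\|\Delta\rho-gk\|_L\le CL^{-1}\|k\|_L$. Now $g-r=r(\gamma-1)$ is bounded below by a positive constant on $[r_0/2,r_0]$. Hence, for large $L$,
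$$\|F_1\|_L\ge c\|k\|_L,\qquad\|F_s\|_L\le C\|k\|_L\quad(|s-1|\le1). \tag{19}$$

The functions $F_s$ are uniformly Lipschitz in $r$. Integration by parts bounds the contribution of $r<r_0/2$ to the left side of (17) by $C(r_0/2)^{2L}/|l|$. We replace $\sigma(l)$ by $1$ using Cauchy's formula in $s$. For $l\in\mathcal D$ this gives
$$|\hat F_1(l)|\le\frac C{|l|}\big(\|k\|_L+4^{-L}\big)+C|\sigma(l)-1|\oint_{|s-1|=1}|\hat F_s(l)|\,|ds| .$$
On the rest of the line ${\rm Re}\,l=L$ we have $|l|\ge e^{L/C_0}$, and integration by parts gives $|\hat F_1|\le C/|l|$.

Taking $L^2$ norms in $\tau$ and using (19), we obtain
$$\|k\|_L\le o(1)\,\|k\|_L+C4^{-L}+Ce^{-L/(2C_0)}\qquad(L\to\infty).$$
So $\|k\|_L$ decays exponentially. But $r_0$ belongs to the support of $k$, so $\|k\|_L\ge c_\epsilon(1-\epsilon)^{2L}$ for every small $\epsilon>0$. This is a contradiction. ∎

## VI. INVERSION IN THE FREQUENCY DOMAIN

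We can now state the main result.

**Theorem 2.** *Suppose that the spectra (7) of two binaries*

(a) *agree on a set of frequencies of positive measure, or*

(b) *have the same low-frequency series.*

*Then, up to relabeling the bodies, the binaries have the same masses, radii and density profiles. In particular, corresponding stars have the same $GM/Rc^2$, and the same $P(\rho)$ from zero to the central density.*

The proof has three parts. The data determine $H$, the poles of $H$ single out the f-modes, and Theorem 1 then applies.

### A. Continuation of the data

Assume (a), and fix a compact interval of positive frequencies below contact. By (3), multipole $l$ has $O(l^3)$ poles $\omega_{jl}/m$ near this interval. By the Borel–Cantelli lemma, almost every $\Omega_0$ in it lies at distance at least $c(\Omega_0)l^{-5}$ from these poles, for every $l$. The same bound, with a smaller constant, holds in each nontangential approach region at $\Omega_0$.

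By (4), the $l$th term of $H''$ is bounded in that region by a power of $l$ times a decaying exponential. The series (7) therefore converges at $\Omega_0$ and equals its nontangential limit there.

The Luzin–Privalov theorem [16] states that a function analytic in a half-disk vanishes if its nontangential limit is zero on a subset of the diameter of positive measure. Hence $\mathcal L-\tilde{\mathcal L}$ is an affine function of $\Omega$. Since $H=O(\Omega^4)$ on the imaginary axis, we conclude that $\mathcal M=\tilde{\mathcal M}$ and $H=\tilde H$.

Assume instead (b). The operator $\Omega^2d^2/d\Omega^2$ multiplies $\Omega^{2k/3}$ by $2k(2k-3)/9$. This is nonzero for the powers that occur, namely $k=1$ and $k\ge6$. So $\mathcal M=\tilde{\mathcal M}$, and $H$ and $\tilde H$ have the same series in $x=\Omega^{2/3}$. By (3)–(5),
$$H=\sum\frac{c_{jlm}\,x^{2l+2}}{1-p_{jlm}\,x^3},\qquad c_{jlm}\ge0,\quad\sum_{j,m}c_{jlm}\le C^l,\quad p_{jlm}=\frac{m^2}{\omega_{jl}^2}\le Cl. \tag{20}$$
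In the sector $\pi/4\le\arg\Omega^2\le7\pi/4$, each denominator has modulus at least $1/\sqrt2$.

Truncate the series before order $x^k$. A multipole with $2l+2<k$ leaves a remainder of at most $C^l|x|^{2l+2}(Cl|x|^3)^q$, where $q=\lceil(k-2l-2)/3\rceil\le k/3$. The higher multipoles sum to at most $C^k|x|^k$ for small $|x|$. The total remainder is at most $(Ck|\Omega|^2)^{k/3}$. Choosing $k$ to be a small multiple of $|\Omega|^{-2}$ gives
$$H-\tilde H=O(e^{-c/|\Omega|^2}).$$
A function of $s$ that is analytic and $O(e^{-c/|s|})$ in a sector of opening greater than $\pi$ vanishes (Watson's theorem [16]). With $s=\Omega^2$, we again have $H=\tilde H$.

The series itself diverges. All contributions to its coefficients in (20) are nonnegative, and the term $j=0$, $m=l$ alone has radius of convergence $(\omega_{0l}/l)^{2/3}$. By (16), this tends to zero.

### B. Identification of the fundamental modes

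For real $\Omega$, let $S(\Omega)$ be the limit of $-i\epsilon H$ evaluated at squared frequency $\Omega^2+i\epsilon$, as $\epsilon\downarrow0$. Dominated convergence gives
$$S(\Omega)=\sum_{\rm stars}M'^2\sum_{\substack{j,l,\;m>0\\ \omega_{jl}=m\Omega}}\frac{W_{lm}^2Q_{jl}^2}{m^2a^{2l+2}}. \tag{21}$$
We call $\Omega$ a *line* if $S(\Omega)>0$. The lines carry no labels, and several modes may contribute to one line. We call a line *leading* if it is stronger than every line of lower frequency.

Consider first the contribution of one star. Put $\Omega_l=\omega_{0l}/l$ and $\chi=M/M_t$. By (16),
$$\Omega_l^{-2}=\frac{R^3}{M}\left[l-\tfrac32n+o(1)\right]. \tag{22}$$
Thus $\Omega_l$ eventually decreases strictly to zero, and $(R/a)^3=\chi/[l-\frac32n+o(1)]$ at $\Omega_l$. By (4), (5) and (16), the term $j=0$, $m=l$ in (21) has strength
$$S_l\sim2^{1-n}e^n\sqrt\pi\,\Gamma(n+1)\,\frac{M'^2\rho_*}{R}\;l^{-n-5/2}\left(\frac\chi l\right)^{(2l+2)/3}. \tag{23}$$

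Let $l$ be large and $\Omega_l\le\Omega<\Omega_{l-1}$. We bound all other contributions at $\Omega$.

- A multipole $l'<l$ has no line below $\Omega_{l-1}$.
- The other lines of multipole $l$ have $m\le l-2$ or $j\ge1$. They lie above $\Omega_{l-1}$, by the gap in (16) and the relation $\Omega_{l-1}/\Omega_l=1+[1+o(1)]/(2l)$.
- For $l'>l$, each $j$ contributes for at most one $m$, and $m=\omega_{jl'}/\Omega\ge cl$. By (4) and (5), these terms sum to at most $Cl^{-n-2}(R/a)^{2l+4}$.

On this interval $(R/a)^2=O(l^{-2/3})$, and $a$ varies by a factor $1+O(l^{-1})$. The other contributions therefore total $O(l^{-1/6})S_l$.

If the binary contains two different stars, call *primary* the one of lower mean density, or the heavier one if the mean densities agree. Let $\lambda\ge1$ be the ratio of the mean densities. At frequencies where the primary has index $l$, the other star has index $\lambda l+O(1)$. If $\lambda>1$, (23) shows that its contribution is smaller than $S_l$ by a factor $\exp[-\frac23(\lambda-1)l\ln l+O(l)]$. If $\lambda=1$, it is exponentially smaller because its $\chi$ is smaller. Identical stars simply double the strengths, and a point mass contributes nothing.

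Finally, $S_{l+1}/S_l\to0$. It follows that *at sufficiently low frequency the leading lines are exactly the $\Omega_l$ of the primary*. Their strengths are asymptotic to $S_l$, or to $2S_l$ when $\chi=1/2$.

### C. Completion of the proof

The two binaries have the same leading lines. Hence $\Omega_l=\tilde\Omega_{l+i}$ for some fixed integer $i$ and all large $l$. Equation (22) gives
$$R^3/M=\tilde R^3/\tilde M,\qquad n-\tilde n=-\tfrac23i .$$
The strengths also agree. Comparing the terms of order $l$ and $\ln l$ in the logarithm of (23) gives
$$\chi=\tilde\chi,\qquad n-\tilde n=+\tfrac23i .$$
Therefore $i=0$ and $n=\tilde n$.

The values of $\chi$ and $\mathcal M=M_t[\chi(1-\chi)]^{3/5}$ fix both masses, and then $R$ follows. The constant in (23) fixes $\rho_*$, and so $K$. Since $\omega_{0l}=l\Omega_l$, Theorem 1 shows that the primaries have the same density profile.

If $\chi\ne1/2$, subtract the primary's contribution from $H$. The remainder vanishes exactly when the other body is a point mass. Otherwise the same argument determines the second star. For each star, $\rho(r)$ gives $P(r)$ by hydrostatic equilibrium, and hence $P(\rho)$ because $\rho$ is strictly decreasing. ∎

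## VII. SEPARATING THE RADIUS FROM THE POLYTROPIC INDEX

For the identical polytropes of Ref. [1], much less information is needed. Let
$$\Lambda_l=\frac{4\pi}{2l+1}\sum_j\frac{Q_{jl}^2}{\omega_{jl}^2}=2k_lR^{2l+1},$$
where $k_l$ is the static Love number. Then $H=M^2(\Lambda_2a^{-6}+\Lambda_3a^{-8}+\cdots)$, and the low-frequency series begins
$$\frac{dE}{df}=\frac{\pi M^2}{3a\Omega}\left[1-36\frac{\Lambda_2}{a^5}-\frac{208}{3}\frac{\Lambda_3}{a^7}+O(a^{-8})\right]. \tag{24}$$
Nonlinear tides first enter at relative order $a^{-8}$ [8], so they do not change the displayed terms. The Love numbers of polytropes are known from numerical integration and perturbation theory, and exactly for $n=0$ and $1$ [17]. The following statement covers every index $0<n<5$.

**Theorem 3.** *The ratio $\Lambda_3^5/\Lambda_2^7$, which depends only on $n$, is strictly increasing on $0<n<5$. The three displayed terms of (24) therefore determine $M$, $n$ and $R$.*

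*Proof.* Write $D=r\,d/dr$. A static tide obeys the second equation of (8) with $w=0$, and $\phi=r^l+\Lambda_lr^{-l-1}$ outside the star. The function $g$ solves the same equation for $l=1$. Put $U=4\pi\rho r/g\in[0,3]$, so that $D\ln g=U-2$. Then $\eta_l=D\ln(\phi/g)$ satisfies a form of the classical Clairaut–Radau equation,
$$D\eta_l=c_l-\eta_l^2-(2U-3)\eta_l,\qquad c_l=(l-1)(l+2),\qquad\eta_l(0)=l-1. \tag{25}$$
The right side is positive for $0<\eta_l<l-1$ and negative for $\eta_l>l+2$. So $l-1\le\eta_l\le l+2$ and $\phi>0$.

The ratio $\theta=\eta_3/\eta_2$ starts at $2$ and obeys
$$D\ln\theta=(10/\theta-4)/\eta_2-(\theta-1)\eta_2 .$$
Since $1\le\eta_2\le4$, this is negative for $\theta>2$ and positive for $\theta<5/4$. Hence
$$5/4\le\eta_3/\eta_2\le2. \tag{26}$$

For two stars let $\Sigma_l=\eta_l+\tilde\eta_l$ and $\mathcal K_l=\Sigma_l\phi\tilde\phi>0$. Equation (25) gives $[r\phi\tilde\phi(\eta_l-\tilde\eta_l)]'=-(U-\tilde U)\mathcal K_l$. Integrating past both surfaces,
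$$(2l+1)(\Lambda_l-\tilde\Lambda_l)=\int_0^\infty(U-\tilde U)\,\mathcal K_l\,dr. \tag{27}$$

*The ratio $\mathcal K_3/\mathcal K_2$ increases strictly.* With $p_l=(\eta_l-\tilde\eta_l)/\Sigma_l$, Eq. (25) gives
$$D\ln\mathcal K_l=\frac{2c_l}{\Sigma_l}+\frac{2\eta_l\tilde\eta_l}{\Sigma_l}-(U-\tilde U)p_l-1 .$$
Pass from $l=2$ to $l=3$ and use (26). The first term increases by at least $2/\Sigma_2$. The second increases by at least $\Sigma_2(1-p_2^2)/8\ge2\Sigma_2/25$, because $|p_2|\le3/5$. These gains sum to at least $4/5$. Since $p_l=\tanh[\frac12\ln(\eta_l/\tilde\eta_l)]$, the third term changes by at most $\frac32\ln\frac85<0.71$. Thus $D\ln(\mathcal K_3/\mathcal K_2)>0$.

*The difference $U-\tilde U$ changes sign at most once.* Inside a polytrope, $V=-D\ln\rho$ satisfies
$$DU=U(3-U-V),\qquad DV=V(U-1+V/n).$$
For $\Pi=U-3+\frac35V$ we obtain
$$D\Pi=\left(\tfrac15V-U\right)\Pi+\tfrac35\left(\tfrac1n-\tfrac15\right)V^2 .$$
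Near the center $\Pi\sim\frac3{35}(\frac1n-\frac15)V^2$, and the equation keeps $\Pi$ positive. So $U+V>3$, and $U$ decreases strictly from $3$ to $0$. We may therefore write $V=V_n(U)$, with
$$-\frac{dV_n}{dU}=\frac{V(U-1+V/n)}{U(U+V-3)} .$$

Let $n<\tilde n$. The central expansion gives $V_n>V_{\tilde n}$ near $U=3$. The last right side decreases strictly with $n$, so this inequality persists for $0<U<3$. Wherever $U=\tilde U>0$ at a radius $r>0$, it follows that $D(U-\tilde U)=-U(V-\tilde V)<0$. Both functions are continuous and vanish outside their stars. Thus, whatever the radii, $U-\tilde U$ is not identically zero and can change sign only once, from positive to negative.

Now scale one radius so that $\Lambda_2=\tilde\Lambda_2$. By (27), a sign change must occur, say at $r_c$. Then
$$7(\Lambda_3-\tilde\Lambda_3)=\int(U-\tilde U)\,\mathcal K_2\left[\frac{\mathcal K_3}{\mathcal K_2}-\frac{\mathcal K_3}{\mathcal K_2}(r_c)\right]dr<0 .$$
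This proves the monotonicity. The ratio fixes $n$, and $\Lambda_2=2k_2(n)R^5$ then fixes $R$. ∎

## VIII. SUMMARY AND DISCUSSION

Within Newtonian linear tidal theory, the spectrum of one circular inspiral determines both stars. The positions and strengths of the leading lines, Eqs. (22) and (23), give the mass ratio, the radius and the surface layer. The exact positions then give the equation of state down to the center. Nothing more could be recovered, since the stars contain no denser matter.

Zhuge, Centrella, and McMillan [1] showed in three models that the spectrum is sensitive to $R$ and $n$. Theorem 3 proves that the two can always be separated using the inspiral alone. Theorem 2 replaces the index by an unknown function and allows unequal stars. In contrast with the reconstructions of Refs. [10,11], it requires no ensemble, no common equation of state, and no prior knowledge of the low-density parameters. It is consistent with the parameter count of Ref. [11], which concerns only the leading tidal coefficient.

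Those reconstructions are relativistic, whereas our proofs are Newtonian. We have also excluded spin, buoyancy, density jumps and the post-merger signal. Theorem 2 concerns the linear response (6). For a light point companion this is the complete tidal correction at first order in the mass ratio. For comparable masses, nonlinear tides alter the series from relative order $(R/a)^8$ onward. Theorem 3 is unaffected by them, but we have not proved Theorem 2 with those terms included.

Finally, we have proved uniqueness and no stability estimate. A finite inspiral rate broadens the lines, and their strengths (23) fall faster than exponentially in $l$. The theorems establish what the spectrum contains; how much of it can be recovered at a given signal-to-noise ratio remains a separate question.
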